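\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{cite}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\We}{W_{\rm ext}}
\newcommand{\Zf}{Z_{\rm free}}
\DeclareMathOperator{\JK}{JK}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\begin{center}
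Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Elliptic genera of pure gauge theories in two dimensions\\
with arbitrary compact gauge groups}

\vspace{0.3in}

Abstract
\end{center}

We evaluate in closed form the Jeffrey--Kirwan residue formula for the elliptic
genus of pure two-dimensional (2,2) gauge theory, for every compact gauge group
and every topological sector on the torus. For simply-connected groups the
result is the genus of free twisted chiral multiplets, one for each Casimir, as
conjectured by Aharony, Razamat, Seiberg and Willett. For $G/\Gamma$, every
characteristic class contributes $1/|\Gamma|$ times that genus, which proves the
predictions of Eager and Sharpe in all ranks. For disconnected groups the genus
either vanishes or equals that of a finite orbifold of the free theory, depending
on the theta angle. The proof is uniform in the group and assumes neither
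supersymmetry breaking nor decomposition. It writes the sum of residues as a
product of two constant terms of Macdonald type.


\newpage
\tableofcontents
\newpage

\section{Introduction}

A pure (2,2) gauge theory in two dimensions is strongly coupled at long
distances, but its infrared limit is expected to be simple. Aharony, Razamat,
Seiberg and Willett \cite{ARSW} conjectured that for a simply-connected
semisimple group $G$ it consists of free twisted chiral multiplets, the Casimirs
of the field strength. Nonabelian mirror symmetry \cite{GS,GSZ} indicates that a
$G/\Gamma$ theory, with $\Gamma$ central, has the same limit at one discrete
theta angle and has no supersymmetric vacua at the others.

These statements can be tested with the elliptic genus, which localization
expresses as a sum of Jeffrey--Kirwan residues \cite{BEHT1,BEHT2}. Eager and
Sharpe \cite{ES}, extending the $SO(3)$ computation of \cite{KKP}, set up this sum
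for $G/\Gamma$ bundles of nonzero characteristic class and evaluated it for six
groups of rank at most three. For $SO(5)$ and $Sp(6)/\bZ_2$ they summed the
residues numerically and fixed the normalization by requiring supersymmetry
breaking. They observed that all characteristic classes contribute equally up to
a phase, asked for an explanation, and predicted the genera of the remaining
groups. In higher rank the poles are degenerate and are labelled by nilpotent
orbits and commuting pairs. Eager's recent account \cite[section 4]{Eager} records
that no general proof of the equality with the free-field genus is known.

This paper gives such a proof, and extends the result to all compact Lie groups,
connected or not. We show that each topological sector contributes the
appropriately twisted free-field genus, divided by the number of possible
characteristic classes.

We do not enumerate the poles. We split the one-loop determinant into two halves
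and show that it is proportional to the sum of one half over large gauge
transformations. The residue sum then unfolds into an ordinary integral over a
compact torus. Two ingredients come from the theory of Macdonald polynomials. The
summation formula is a twisted version of an identity of Macdonald \cite{Mac}
(see also \cite{FGT}), and we prove the version that we need. The integral is
evaluated with the strong Macdonald theorem of Fishel, Grojnowski and Teleman
\cite{FGT}, in the form due to Slofstra \cite{Slofstra}. The resulting
factorization is analogous to Tarasov's bilinear identity for $q$-hypergeometric
integrals \cite{Tarasov}. Residue expansions of Macdonald's integral are studied
in \cite{CH}, and the appearance of the free-field product as one particular
residue of the same integrand is discussed in \cite{PWZ}.

In section~\ref{sect:rev} we review the prediction and the residue formula, and
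state the theorem. Section~\ref{sect:strategy} sets out the method, and
sections~\ref{sect:unfold} to~\ref{sect:eval} contain the proof. In
sections~\ref{sect:conn} and~\ref{sect:disc} we sum over sectors for connected
and disconnected groups respectively, and compare with low-rank computations.
Throughout, the residue formula is taken as the definition of the elliptic genus.

\section{Review and overview}
\label{sect:rev}

Let $K$ be a compact Lie group with identity component $K_0$, and put
$F=K/K_0$ and $\pi_1=\pi_1(K_0)$. Let $\fk$ be its Lie algebra and $\fz$ the
center of $\fk$. We write $e(x)=\exp(2\pi x)$, and normalize weights so that
$e(x)$ acts by $e^{2\pi i\beta(x)}$. Put $q=e^{2\pi i\tau}$, $y=e^{2\pi iz}$,
$(x;q)=\prod_{n\ge0}(1-xq^n)$ and $\vartheta(x)=(x;q)(q/x;q)$. Then
\begin{equation}\label{eq:triple}
\theta_1(v)=\theta_1(\tau|v)
=i q^{1/8}(q;q)\,e^{-\pi iv}\,\vartheta(e^{2\pi iv}),
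\qquad \theta_1'(0)=2\pi q^{1/8}(q;q)^3 .
\end{equation}

\subsection{The free-field prediction}

The $K_0$-invariant polynomials on $\fk_\bC$ are freely generated by Casimirs
$P_i$, whose degrees $d_i$ satisfy $\sum_i(2d_i-1)=\dim K$. Suppose that the
images $\bar g,\bar h\in F$ of $g,h\in K$ commute. We can choose the $P_i$ so that
\begin{equation}
P_i(\Ad_h\phi)=e^{2\pi ia_i'}P_i(\phi),\qquad
P_i(\Ad_g\phi)=e^{2\pi ib_i'}P_i(\phi),\qquad 0\le a'_i,b_i'<1 .
\end{equation}
Free twisted chirals of R-charges $2d_i$ with these holonomies have genus
\begin{equation}\label{eq:free}
\Zf(\bar g,\bar h)=\prod_i y^{b_i'}\,
\frac{\theta_1(a_i'+\tau b_i'+(1-d_i)z)}{\theta_1(a_i'+\tau b_i'-d_iz)} .
\end{equation}
The prediction of \cite{ARSW} for a simply-connected group is $\Zf(1,1)$.

\subsection{The residue formula for a compact group}
\label{sect:formula}

We now write the prescription of \cite{BEHT1,BEHT2,ES} in a form that covers all
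$K$. Let $g,h\in K$ be commuting holonomies. Let $S$ be a maximal torus of their
centralizer, with Lie algebra $\fs$, dimension $r$, and lattice
$\Lambda=\ker(e|_\fs)$. A point $u=u'+\tau u''$ of
\begin{equation}
\fM=\fs_\bC/(\Lambda+\tau\Lambda),\qquad u',u''\in\fs,
\end{equation}
labels the commuting pair $(e(u'')g,\,e(u')h)$. The torus $S$ is maximal in the
centralizer of each of these pairs. We call the set of their $K_0$-conjugates a
\emph{sector}. Sectors are connected, and they partition the set of commuting
pairs. The residual gauge group is the finite group
\begin{equation}
W=N/S,\qquad
N=\{n\in K_0:\ nSn^{-1}=S,\ ngn^{-1}\in Sg,\ nhn^{-1}\in Sh\}.
\end{equation}
It is the Weyl group for the trivial bundle, and $\bZ_n\times\bZ_n$ for an
$SU(n)/\bZ_n$ bundle of unit class.

Decompose $\fk_\bC$ into joint eigenlines of $S$, $g$ and $h$. On the $j$th line
let $S$ have weight $\beta_j$, and let $h$ and $g$ act by $e^{2\pi ia_j}$ and
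$e^{2\pi ib_j}$, with $0\le b_j<1$. Put $v_j(u)=\beta_j(u)+a_j+\tau b_j$. The
one-loop determinant and the contribution of the sector are
\begin{equation}\label{eq:oneloop}
Z_{\text{1-loop}}=\left(\frac{\theta_1'(0)}{\theta_1(z)}\right)^{r}
{\prod_j}'\, y^{b_j}\frac{\theta_1(v_j(u))}{\theta_1(v_j(u)-z)}\;\dd u,
\qquad
Z(g,h)=\frac1{|W|}\JK\big[Z_{\text{1-loop}}\big].
\end{equation}
The prime omits the $r$ lines that span $\fs_\bC$. The measure $\dd u$ gives
$\fs/\Lambda$ volume one. The divisor $v_j(u)\equiv z$ carries the charge
$\beta_j$, and $\JK$ is the sum of the Jeffrey--Kirwan residues at all points of
$\fM$. If $r=0$, it is evaluation at the point $\fM$.

Two conventions enter here. The factors $y^{b_j}$ make \eqref{eq:oneloop}
independent of the branch chosen for $b_j$. We also write $\theta_1(z)$ in the
prefactor where \cite{BEHT2} has $\theta_1(-z)$; this gives the $SU(2)$ and $SO(3)$
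genera the signs they have in \cite{ES}.

The elliptic genus is
\begin{equation}\label{eq:total}
Z(K,\chi)=\frac1{|F|}\sum_{\rm sectors}\chi(g,h)\,Z(g,h).
\end{equation}
Here $\chi\in H^2(BK,U(1))$ is the total theta angle, including any one-loop
shift, and $\chi(g,h)$ is its value on the bundle with holonomies $g,h$.

We use the following standard facts about the residue \cite{BV,SV}. Fix a covector
$\eta$ lying in no proper subspace spanned by charges. Suppose that the charges
meeting at a point, which we take as origin, lie in an open half-space. The
residue there is a linear functional on germs with poles along the corresponding
hyperplanes. If $\beta_1,\dots,\beta_r$ is a basis whose cone contains $\eta$,
its value on $f\,\dd u/\prod_j\beta_j^{k_j}$ is $|\det\beta|^{-1}$ times the
coefficient of $\prod_j\beta_j^{k_j-1}$ in the holomorphic germ $f$. It is zero
for any other basis, and zero if the denominators do not span. It can be written
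as an integral over a compact cycle that avoids the hyperplanes and lies in any
given neighborhood of the point.

The half-space condition holds whenever $z\notin\bQ+\tau\bQ$, which we assume.
Indeed, the closed abelian group generated by $S,g,h$ has identity component $S$,
so there is a $u_0$ with all $v_j(u_0)\in\bQ+\tau\bQ$. An integral relation
$\sum n_j\beta_j=0$ among charges meeting at a point $p$ then gives
$z\sum n_j\in\bQ+\tau\bQ$, so $\sum n_j=0$. Hence there is a $\xi\in\fs$ on which
all of these charges equal $1$. It follows also that the isolated intersection
points have the form $p=p_0+z\xi$, with $p_0$, $\xi$ and the incident divisors
independent of $z$. Therefore $Z(g,h)$ extends to a meromorphic function of
$z\in\bC$.

\subsection{Statement of the result}

For commuting $\bar g,\bar h\in F$, put
\begin{equation}
H(\bar g,\bar h)=\pi_1\big/\big((1-\bar g)\pi_1+(1-\bar h)\pi_1\big).
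\end{equation}
This is $H^2(T^2,\pi_1)$ with local coefficients. It is finite exactly when no
nonzero vector of $\fz$ is fixed by both $\bar g$ and $\bar h$.

Fix a commuting pair $(g,h)$ over $(\bar g,\bar h)$. Any other has the form
$(kg,k'h)$ with $k,k'\in K_0$. Lift $k,k'$ to the universal cover
$\widetilde K_0$, on which $g$ and $h$ act by automorphisms. The characteristic
class of the pair, relative to $(g,h)$, is
\begin{equation}\label{eq:w}
w=\tilde k\;g(\tilde k')\;h(\tilde k)^{-1}\,\tilde k'^{-1}\ \in\ H(\bar g,\bar h).
\end{equation}
It is locally constant, hence constant on sectors. For $K=G/\Gamma$ and
$g=h=1$ it is the usual class $w\in\Gamma$.

\begin{theorem}
Let $K$ be a compact Lie group and let $\bar g,\bar h\in F$ commute. If
$H(\bar g,\bar h)$ is finite, then commuting pairs over $(\bar g,\bar h)$ exist,
$w$ is a bijection from their sectors to $H(\bar g,\bar h)$, and in each sector
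\begin{equation}\label{eq:main}
Z(g,h)=\frac{\Zf(\bar g,\bar h)}{|H(\bar g,\bar h)|}
\end{equation}
for every generic $\eta$. If $H(\bar g,\bar h)$ is infinite, then $Z(g,h)$ and
$\Zf(\bar g,\bar h)$ both vanish.
\end{theorem}

The last assertion is immediate. In that case $\fs$ contains a nonzero central
vector, so the charges do not span $\fs^*$. There is also an invariant Casimir of
degree one, which puts $\theta_1(0)$ in the numerator of \eqref{eq:free}. Until
the end of section~\ref{sect:eval} we assume that $H(\bar g,\bar h)$ is finite.
The $\beta_j$ then span $\fs^*$, and they span it positively because they occur
in opposite pairs.

\section{Strategy to compute elliptic genera}
\label{sect:strategy}

Call $g$ \emph{regular} if the identity component $T$ of its centralizer is a
torus. We may assume that $g$ is regular. Since $\sum_j\beta_j=0$, replacing $g$
by $e(x)g$ with $x\in\fs$ only translates $u$ in \eqref{eq:oneloop}, and it does
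not change \eqref{eq:w}. For generic $x$, the centralizer $\fl\subset\fk$ of
$e(x)g$ is the subalgebra fixed by both $S$ and $g$. The $h$-fixed part of $\fl$ is
$\fs$, which is central in $\fl$. An automorphism of a nonzero semisimple Lie
algebra has a nonzero fixed vector \cite{BM}, so $[\fl,\fl]=0$.

With $g$ regular, $\fs$ is the $h$-fixed part of $\ft={\rm Lie}\,T$, and
$T=S\cdot(1-h)T$. Put
\begin{equation}
m=\dim T,\qquad \delta=\det(1-h\,|\,\ft/\fs)>0 .
\end{equation}

We call the functions
\begin{equation}
X(u)=e^{2\pi i(v_j(u)+n\tau)},\qquad n\in\bZ,
\end{equation}
\emph{modes}, counted with multiplicity, and we call $b_j+n$ the \emph{energy}.
Because $\fk$ is real, $X\mapsto1/X$ permutes the modes and reverses their
energies. The modes of energy zero are constants, namely the eigenvalues of $h$ on
$\ft$. Let $b_*$ be the least positive energy, and define
\begin{equation}\label{eq:mu}
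\mu_t(u)=\prod_{{\rm energy}>0}\frac{1-X(u)}{1-tX(u)},\qquad
c(t)=\int_{\fs/\Lambda}\mu_t(u)\,\dd u,\qquad |t|<|q|^{-b_*}.
\end{equation}
The constant term $c(t)$ is holomorphic in this disc, whose radius is greater
than one.

By \eqref{eq:triple}, with $x=e^{2\pi iv}$,
\begin{equation}\label{eq:factors}
y^b\frac{\theta_1(v)}{\theta_1(v-z)}
=y^{b-1/2}\frac{(x;q)(q/x;q)}{(x/y;q)(qy/x;q)},\qquad
\frac{\theta_1'(0)}{\theta_1(z)}=\frac{2\pi i\,y^{-1/2}(q;q)^2}{(1/y;q)(qy;q)} .
\end{equation}
The nonzero $b_j$ are symmetric under $b\mapsto1-b$, so
$\sum_j(b_j-\frac12)=-m/2$. The modes of energy zero contribute
$\delta/\det(1-h/y\,|\,\ft)$. Since $h$ is orthogonal on $\ft$ with determinant
$(-1)^{m-r}$, we have $\det(1-h/y\,|\,\ft)=(-1)^ry^{-m}\det(1-yh\,|\,\ft)$.
Therefore
\begin{equation}\label{eq:split}
Z_{\text{1-loop}}=(-2\pi i)^r\,\frac{\delta\,y^{m/2}}{\det(1-yh\,|\,\ft)}\;
\mu_y(u)\,\mu_{1/y}(u)\,\dd u .
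\end{equation}

We will show that the sum of $\mu_{1/y}$ over large gauge transformations has
total residue proportional to $c(1/y)$, and that this sum is a multiple of
$\mu_y\mu_{1/y}$, with a coefficient determined by $c(y)$. The product
$c(y)c(1/y)$ then supplies all of the $q$-dependence of \eqref{eq:free}.

\section{Residue sums as constant terms}
\label{sect:unfold}

\begin{lemma}\label{lem:unfold}
Let $\beta_j$ be finitely many nonzero integral linear forms that positively span
$\fs^*$. Let $0<|B_j|<|A_j|<1$, and put
\begin{equation}
f(u)=\prod_j\frac{(B_je^{2\pi i\beta_j(u)};q)}{(A_je^{2\pi i\beta_j(u)};q)},
\qquad \Psi(u)=\sum_{\lambda\in\Lambda}f(u+\tau\lambda).
\end{equation}
\begin{itemize}
\item[(a)] After multiplication by $\prod_j\vartheta(A_je^{2\pi i\beta_j(u)})$, the
terms of the series are entire and decay exponentially in $|\lambda|$, locally
uniformly in $u$ and the $A_j$. In particular $\Psi$ is meromorphic on $\fM$.
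\item[(b)] Give the divisor $A_je^{2\pi i\beta_j(u)}\in q^\bZ$ the charge
$\beta_j$. If the charges meeting at each point lie in an open half-space, then
for every generic $\eta$
\begin{equation}\label{eq:unfold}
(-2\pi i)^r\JK[\Psi\,\dd u]=\int_{\fs/\Lambda}f\,\dd u .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $x$ in a compact subset of $\bC^\times$, the function
$\vartheta(Ax)(Bq^nx;q)/(Aq^nx;q)$ is holomorphic and bounded uniformly in
$n\ge0$. For $n=-k<0$ it equals
\begin{equation}
(B/A)^k\,(Bx;q)\,\big(q^{k+1}/(Ax);q\big)\prod_{l=1}^k\big(1-q^l/(Bx)\big),
\end{equation}
which is $O(|B/A|^k)$. Since the $\beta_j$ span positively,
$\sum_j\max(-\beta_j(\lambda),0)$ is at least a positive multiple of $|\lambda|$.
This proves (a).

(b) Put $x=-{\rm Im}\,u\in\fs$. The divisors lie over the real hyperplanes
\begin{equation}
L_{j,n}:\quad |A_jq^n|\,e^{2\pi\beta_j(x)}=1,\qquad n\in\bZ,
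\end{equation}
and $f$ has poles only over those with $n\ge0$. Suppose first that the $|A_j|$ are
generic. Then hyperplanes with a common point have independent normals, and none
passes through $0$. Every chamber $C$ of the arrangement is a bounded simple
polytope. Let $I(C)$ be the integral of $f$ over ${\rm Re}\,u\in\fs/\Lambda$ at a
fixed $x\in C$. It is independent of $x$ by Cauchy's theorem. There are finitely
many chambers up to translation by $({\rm Im}\,\tau)\Lambda$, so (a) gives
$\sum_C|I(C)|<\infty$.

The $r$ hyperplanes through a vertex $p$ cut out $2^r$ orthants. Let $O_p$ be the
one on which $\eta<\eta(p)$. The Lawrence--Varchenko formula
\cite{Lawrence,Varchenko} states that, away from the hyperplanes, the indicator
function of a simple polytope is
\begin{equation}
1_C=\sum_{p\ {\rm vertex\ of}\ C}(-1)^{s(C,p)}\,1_{O_p},
\end{equation}
where $s(C,p)$ counts the hyperplanes through $p$ that separate $C$ from $O_p$.
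Evaluate this at $0$, multiply by $I(C)$ and sum over $C$:
\begin{equation}\label{eq:LV}
\int_{\fs/\Lambda}f\,\dd u
=\sum_{p:\ 0\in O_p}\ \ \sum_{C:\ p\in\overline C}(-1)^{s(C,p)}I(C).
\end{equation}

If a hyperplane through $p$ has $n<0$, then $f$ is regular across it. In that case
the alternating sum at $p$ vanishes, and so do the residues of $f$ over $p$.
Otherwise $0$ lies in the orthant $\{\beta_j(x-p)<0\}$, where $j$ runs over the
hyperplanes through $p$. This orthant is $O_p$ exactly when $\eta$ lies in the
cone of those $\beta_j$. The functions $e^{2\pi i\beta_j(u)}$ define a covering
$\fs_\bC/\Lambda\to(\bC^\times)^r$ of degree $|\det\beta|$. Apply Cauchy's theorem
in each of these variables. It identifies the alternating sum with $(-2\pi i)^r$
times the sum of the Jeffrey--Kirwan residues of $f\,\dd u$ at the points over $p$.

Thus \eqref{eq:LV} is $(-2\pi i)^r$ times the sum of all residues of $f\,\dd u$ on
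$\fs_\bC/\Lambda$. By (a) we may group the poles into $\tau\Lambda$-orbits, and
this gives \eqref{eq:unfold}.

It remains to remove the genericity assumption. The right side of
\eqref{eq:unfold} is continuous in the $A_j$. For the left side, take an isolated
intersection point of the given divisors as origin, and perturb the $A_j$. Near
that point $\Psi=\varphi/\prod_j(\beta_j+\epsilon_j)$, where $\varphi$ is
holomorphic in $(u,\epsilon)$ by (a). Let $\gamma$ be a small cycle that
represents the residue at $\epsilon=0$. We claim that for small generic
$\epsilon$, the integral $\int_\gamma\Psi\,\dd u$ is the sum of the residues at
the nearby intersection points.

A linear relation $\sum n_j\beta_j=0$ makes $\sum n_j(\beta_j+\epsilon_j)$ a
nonzero constant. Partial fractions therefore reduce the claim to the case of
independent $\beta_j$. In that case, expand the denominators in $\epsilon$ on
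$\gamma$. The result is zero unless the $\beta_j$ form a basis whose cone contains
$\eta$. If they do, it is the Taylor series of $\varphi/|\det\beta|$ evaluated at
$\beta_j=-\epsilon_j$. This proves the claim. The integral over $\gamma$ is
continuous at $\epsilon=0$, and $\fM$ contains finitely many isolated intersection
points, so \eqref{eq:unfold} holds in the limit.
\end{proof}

\section{Residual gauge transformations}
\label{sect:groups}

\subsection{Gauge transformations on the spatial circle}

Let $g$ be regular, with connected centralizer $T$. The \emph{walls} in $\ft$ are
the hyperplanes $\alpha(x)+b=0$, where $b\in\bR$ and $\alpha\ne0$ is a weight of
$T$ on the $e^{2\pi ib}$-eigenspace of $g$. They form the locus where $e(x)g$ is
not regular. Let $\cA$ be the open alcove containing $0$. It is the product of a
bounded polytope and $\fz^g$. Define
\begin{equation}
\We=\{(n,\xi)\in K_0\times\ft:\ nTn^{-1}=T,\ ngn^{-1}=e(\xi)g\}\,/\,T .
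\end{equation}
The product is $(n,\xi)(n',\xi')=(nn',\xi+\Ad_n\xi')$, and the group acts on $\ft$
by $x\mapsto\Ad_nx+\xi$.

We use the classification of twisted conjugacy classes in a simply-connected group
\cite{deS,Borel,MW}. It states that every element of the coset $\widetilde K_0g$ is
$\widetilde K_0$-conjugate to some $\tilde e(x)g$ with $x\in\overline{\cA}$, where
$\tilde e$ is the exponential map of $\widetilde K_0$. It also states that the
analogue of $\We$ for $\widetilde K_0$ is the affine Weyl group $W_{\rm aff}$,
generated by reflections in the walls, which permutes the alcoves simply
transitively. (Both statements are trivial for the vector space factor of
$\widetilde K_0$.)

Define a homomorphism $\kappa:\We\to\pi_1/(1-g)\pi_1$ by lifting $n$ and writing
\begin{equation}\label{eq:kappa}
\tilde n\,g(\tilde n)^{-1}=\kappa(n,\xi)\,\tilde e(\xi).
\end{equation}
Its kernel is $W_{\rm aff}$. It is onto: for $k\in\pi_1$, the element $k^{-1}g$ is
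conjugate to some $\tilde e(\xi)g$, and the conjugating element normalizes $\ft$
because $k^{-1}g$ is regular. Hence the stabilizer $\Pi\subset\We$ of $\cA$
satisfies
\begin{equation}\label{eq:Pi}
\kappa:\ \Pi\ \cong\ \pi_1/(1-g)\pi_1 .
\end{equation}
If $h$ commutes with $g$, it acts on $\We$ and preserves $\cA$, and \eqref{eq:Pi}
is $h$-equivariant. In particular $\Pi/(1-h)\Pi=H(\bar g,\bar h)$. Comparing the
kernel and cokernel of $1-h$ on the finitely generated abelian group $\Pi$ gives
\begin{equation}\label{eq:herbrand}
|H(\bar g,\bar h)|=|\Pi^h|\,\det(1-h\,|\,\fz^g).
\end{equation}

\subsection{Counting the sectors}

\begin{lemma}\label{lem:sectors}
Commuting pairs over $(\bar g,\bar h)$ exist, and $w$ is a bijection from their
sectors to $H(\bar g,\bar h)$.
\end{lemma}

\begin{proof}
Take a regular $g$ over $\bar g$, which exists by section~\ref{sect:strategy}
applied with $h=1$, and any $h_0$ over $\bar h$. After multiplying $h_0$ by an
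element of $K_0$, we have $h_0gh_0^{-1}=e(\xi)g$ with $\xi\in\cA$. Then $h_0$
normalizes $T$, and $x\mapsto\Ad_{h_0}x+\xi$ preserves $\cA$. This map has a fixed
point $x\in\cA$: take the barycenter in the bounded factor, and use the
invertibility of $1-\bar h$ on $\fz^g$. The elements $e(x)g$ and $h_0$ commute.

Now fix any commuting base pair $(g,h)$ with $g$ regular. Let
$\sigma=(n,\xi)\in\Pi$. For the same reason as above, $x\mapsto\Ad_{nh}x+\xi$ has
a fixed point $x\in\cA$, and $(e(x)g,nh)$ is a commuting pair. Let $S'\subset T$ be
its connected centralizer. The point $x$ is determined up to ${\rm Lie}\,S'$, and
$n$ is determined up to $T=S'\cdot(1-nh)T$. So the sector of this pair depends only
on $\sigma$.

Every sector arises in this way. It contains a pair $(e(x)g,nh)$ with $x\in\cA$,
and then $(n,\,x-\Ad_{nh}x)$ lies in $\Pi$. Conjugating the pair by a
representative of $\sigma'\in\Pi$ replaces $\sigma$ by
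$\sigma'\sigma\,h(\sigma')^{-1}$. We therefore have a surjection from
$\Pi/(1-h)\Pi$ to the set of sectors. Finally, \eqref{eq:w} and \eqref{eq:kappa}
give
\begin{equation}
w=\tilde e(x)\,g(\tilde n)\,\tilde n^{-1}\,\tilde e(-\Ad_{nh}x)=\kappa(\sigma)^{-1}.
\end{equation}
By \eqref{eq:Pi}, the composite of this surjection with $w$ is a bijection, so both
maps are bijections.
\end{proof}

\subsection{Gauge transformations on the torus}

The large gauge transformations over which we will sum form the group
\begin{equation}
\hW=\{(n,\xi)\in N\times\fs:\ ngn^{-1}=e(\xi)g\}\,/\,S .
\end{equation}
It acts on $\fs_\bC/\Lambda$ by $u\mapsto\Ad_nu+\zeta+\tau\xi$, where
$nhn^{-1}=e(\zeta)h$. It is an extension of $W$ by the translations $\tau\Lambda$.
For $\sigma=(n,\xi)$, the element $n$ conjugates the pair labelled by $u$ into the
pair labelled by $\sigma u$. Hence $X\mapsto X\circ\sigma$ permutes the modes. Put
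\begin{equation}
{\rm Inv}(\sigma)=\{X:\ |X(0)|<1<|X(\sigma^{-1}0)|\},\qquad
Q(t)=\sum_{\sigma\in\hW}t^{|{\rm Inv}(\sigma)|}.
\end{equation}
These sets are finite, and their sizes grow linearly along cosets of $\Lambda$, so
$Q$ is holomorphic for $|t|<1$.

\begin{lemma}\label{lem:Q0}
$Q(0)=\delta\,|\Pi^h|$.
\end{lemma}

\begin{proof}
An element of $N$ preserves the coset $Sg$, so it normalizes the connected
centralizer $T$ of that coset. This gives a homomorphism $\hW\to\We$, whose image
is fixed by $h$.

Conversely, suppose that $(n,\xi)\in\We$ is fixed by $h$. Then $\xi\in\fs$ and
$nhn^{-1}\in Th$, so $n$ normalizes $S$. Since $T=S\cdot(1-h)T$, we can multiply $n$
by an element of $T$ to arrange that $nhn^{-1}\in Sh$. Hence $\hW\to\We^h$ is onto.
Its kernel is $(T\cap N)/S=(T/S)^h$, which has order $\delta$.

We have $|X(u)|=|q|^{\beta_j(u'')+b_j+n}$, and the nonconstant exponents are exactly
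the nonconstant restrictions to $\fs$ of the functions that define the walls. So
${\rm Inv}(\sigma)$ is empty exactly when the image of $\sigma$ preserves $\cA$.
There are $\delta\,|\Pi^h|$ such elements.
\end{proof}

\section{Summing over large gauge transformations}
\label{sect:sum}

The product $\mu_t(\sigma u)$ runs over the modes with $|X(\sigma^{-1}0)|<1$. It is
thus obtained from $\mu_t(u)$ by replacing each $X\in{\rm Inv}(\sigma)$ by $1/X$,
and so
\begin{equation}\label{eq:ratio}
\frac{\mu_t(u)}{\mu_t(\sigma u)}=\prod_{X\in{\rm Inv}(\sigma)}\frac{t-X(u)}{1-tX(u)} .
\end{equation}
Replacing $t$ by $1/t$ inverts the right side. Hence $\mu_t\mu_{1/t}$ is
$\hW$-invariant. The next lemma extends Macdonald's identity \cite{Mac} to a
nontrivial second holonomy $h$.

\begin{lemma}\label{lem:sum}
For $0<|t|<1$, the sum $M_t=\sum_{\sigma\in\hW}1/\mu_t(\sigma u)$ is independent of
$u$, and $c(t)M_t=Q(t)$.
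\end{lemma}

\begin{proof}
Since $g$ is regular, $b_j>0$ whenever $\beta_j\ne0$. Up to a constant factor,
$1/\mu_t$ therefore has the form in lemma~\ref{lem:unfold}, with
$A_j=e^{2\pi ia_j}q^{b_j}$ and $B_j=tA_j$. So $M_t$ is a $W$-invariant meromorphic
function on $\fM$. Its poles can lie only on the divisors $v_j(u)\equiv0$ with
$\beta_j\neq0$.

Let $p$ be a generic point of a component of such a divisor. The centralizer of the
pair labelled by $p$ is a compact group with maximal torus $S$. Its roots are the
nonzero $\beta_j$ with $v_j(p)\equiv0$. By genericity these are proportional, so
there are exactly two of them, $\pm\beta$. Thus exactly two nonconstant modes equal
$1$ at $p$, and they are inverse to one another. Only one of the two occurs in any
given $\mu_t(\sigma u)$. Each term of the series therefore has at most a simple pole
along the divisor, and by lemma~\ref{lem:unfold}(a) so does $M_t$.

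The Weyl reflection of this centralizer is represented in $N$. It acts near $p$ as
the reflection in the divisor. A function invariant under that reflection cannot
have a simple pole there. So $M_t$ is holomorphic outside a set of codimension two,
hence on all of the compact torus $\fM$, and it is constant.

Now sum \eqref{eq:ratio} over $\sigma$ and integrate over $\fs/\Lambda$. This real
torus avoids the divisors, so the convergence is uniform, and the left side gives
$c(t)M_t$. On the right, expand in powers of the modes. The weights of the modes in
${\rm Inv}(\sigma)$ are all negative on $(\sigma^{-1}0)''$. Hence no nontrivial
monomial in them has weight zero, and the integral is $t^{|{\rm Inv}(\sigma)|}$.
\end{proof}

Take $|q|^{b_*}<|y|<1$. The invariance of $\mu_y\mu_{1/y}$ gives
$\sum_\sigma\mu_{1/y}(\sigma u)=M_y\,\mu_y(u)\mu_{1/y}(u)$. Multiplying by $c(y)$,
\begin{equation}\label{eq:poincare}
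Q(y)\,\mu_y(u)\,\mu_{1/y}(u)=c(y)\sum_{\sigma\in W}\Psi(\sigma u),\qquad
\Psi(u)=\sum_{\lambda\in\Lambda}\mu_{1/y}(u+\tau\lambda).
\end{equation}
Lemma~\ref{lem:unfold} applies to $\mu_{1/y}$, with $B_j=e^{2\pi ia_j}q^{b_j}$ and
$A_j=B_j/y$. The range of $y$ is what ensures $|B_j|<|A_j|<1$. The divisors and
charges in that lemma are then exactly those of $Z_{\text{1-loop}}$.

Each $\sigma\in W$ permutes these charged divisors, so composing $\Psi$ with
$\sigma$ only replaces $\eta$ by another generic covector. Each of the $|W|$ terms
$\Psi(\sigma u)$ therefore has total residue $(-2\pi i)^{-r}c(1/y)$. With
\eqref{eq:split}, this gives the factorization
\begin{equation}\label{eq:factor}
Q(y)\,Z(g,h)=\frac{\delta\,y^{m/2}}{\det(1-yh\,|\,\ft)}\;c(y)\,c(1/y).
\end{equation}

\section{Evaluation for general gauge groups}
\label{sect:eval}

\subsection{The constant term}

\begin{lemma}\label{lem:ct}
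With $\varepsilon_i=e^{2\pi ia_i'}$,
\begin{equation}\label{eq:ct}
c(t)=\prod_i\ \prod_{\substack{b\in b_i'+\bZ\\ b>0}}
\frac{1-\varepsilon_i\,t^{d_i-1}q^b}{1-\varepsilon_i\,t^{d_i}q^b}.
\end{equation}
\end{lemma}

For $h=1$ this is a Macdonald constant term identity, of the kind proved uniformly
by Cherednik \cite{Cherednik}. To include $h$ we need its cohomological refinement.

\begin{proof}
Let $\fk_b\subset\fk_\bC$ be the $e^{2\pi ib}$-eigenspace of $g$. With a formal
variable $s$, put
\begin{equation}
\fb=\bigoplus_{b\ge0}\fk_b\,s^b=\ft_\bC\oplus\fn,\qquad
\fn=\bigoplus_{b>0}\fk_b\,s^b,\qquad D=s\frac{\dd}{\dd s}.
\end{equation}
The strong Macdonald theorem states that the relative Lie algebra cohomology
$H^*(\fb,\ft_\bC;\Sym\fb^*)$, formed with graded duals, is a free
graded-commutative algebra. Its generators are a basis of $\ft_\bC^*$ together with
the $0$-cocycles and $1$-cocycles
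\begin{equation}\label{eq:cocycles}
\phi\mapsto[s^b]\,P_i(\phi),\qquad
(\psi,\phi)\mapsto[s^b]\,(\dd P_i)_\phi(D\psi),\qquad b\in b_i'+\bZ,\ \ b>0 .
\end{equation}
Here $\phi\in\fb$, $\psi\in\fn$, and $[s^b]$ extracts a coefficient.

This is \cite[theorem 2.5]{Slofstra}, which extends \cite[theorem B]{FGT}. It is
stated there for the standard Iwahori subalgebra of a loop algebra twisted by a
diagram automorphism, with $D$ replaced by a derivation $J$ that kills the Cartan
subalgebra and preserves root spaces. We explain how to pass to the form above.

By the K\"unneth formula we may treat separately the center and each $g$-orbit of
simple ideals. For the center the differential vanishes and the statement is clear.
On an orbit of simple ideals, $g$ is conjugate to $e(x)\nu$, where $\nu$ is a
diagram automorphism and $x$ lies in the open fundamental alcove. Multiplying
vectors of weight $\alpha$ by $s^{\alpha(x)}$ identifies the standard Iwahori
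subalgebra with $\fb$ and preserves $P_i(\phi)$. The derivation $J$ is determined by
its eigenvalues on the simple root vectors, so $J=kD+{\rm ad}\,x'$ for a constant
$k$ and some $x'\in\ft_\bC$. By invariance of $P_i$, the cocycle
$[s^b](\dd P_i)_\phi([x',\psi])$ is, up to sign, the coboundary of
$[s^b](\dd P_i)_\phi(x')$. Hence $k\ne0$, and $J$ and $D$ give proportional classes.
Finally, another choice of the $P_i$ changes \eqref{eq:cocycles} by an invertible
linear map and by decomposable terms. We may therefore use Casimirs that are
eigenvectors of $h$.

Now take the supertrace of pullback by
$(\psi,\phi)\mapsto(hq^D\psi,\ t\,hq^D\phi)$, for $|t|<1$. This map commutes with the
differential. The complex is finite-dimensional at each energy and polynomial
degree, so the supertraces on cochains and on cohomology agree. On cochains we get
\begin{equation}
\int_T\frac{\det(1-khq^D\,|\,\fn)}{\det(1-t\,khq^D\,|\,\fb)}\,\dd k
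=\frac{c(t)}{\det(1-th\,|\,\ft)} .
\end{equation}
The integral over $T$ reduces to one over $S$ because conjugation by $T$ shifts $k$
by $(1-h)T$ and leaves the integrand unchanged.

On cohomology, the generators in $\ft_\bC^*$ contribute $1/\det(1-th\,|\,\ft)$.
Since $h$ commutes with $D$, the cocycles \eqref{eq:cocycles} are eigenvectors, with
eigenvalues $\varepsilon_it^{d_i}q^b$ and $\varepsilon_it^{d_i-1}q^b$. This proves
\eqref{eq:ct} for $|t|<1$, and it extends to the whole disc by analytic
continuation.
\end{proof}

\subsection{Completion of the proof}

The Casimirs of a given degree, modulo decomposable polynomials, form a real
representation of $F$. Expanding \eqref{eq:free} with \eqref{eq:factors} and
comparing with \eqref{eq:ct}, we find
\begin{equation}
\Zf(\bar g,\bar h)=c(y)\,c(1/y)\prod_{i:\ b_i'=0}
y^{1/2}\,\frac{1-\varepsilon_i^{-1}y^{d_i-1}}{1-\varepsilon_i^{-1}y^{d_i}} .
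\end{equation}
Let $m'$ be the number of factors in the last product. None of them is identically
zero, because $H(\bar g,\bar h)$ is finite. The ratio
$R(z)=Z(g,h)/\Zf(\bar g,\bar h)$ is meromorphic on $\bC$. By \eqref{eq:factor},
\begin{equation}\label{eq:R}
R(z)=y^{(m-m')/2}R_0(y),\qquad
R_0(y)=\frac{\delta}{Q(y)\det(1-yh\,|\,\ft)}
\prod_{i:\ b_i'=0}\frac{1-\varepsilon_i^{-1}y^{d_i}}{1-\varepsilon_i^{-1}y^{d_i-1}} .
\end{equation}
This holds for $|q|^{b_*}<|y|<1$, and hence for all ${\rm Im}\,z>0$ by analytic
continuation. At $y=0$ only the Casimirs of degree one contribute to the product.
Lemma~\ref{lem:Q0} and \eqref{eq:herbrand} give
\begin{equation}
R_0(0)=\frac{1}{|\Pi^h|\,\det(1-h\,|\,\fz^g)}=\frac1{|H(\bar g,\bar h)|}.
\end{equation}

It remains to see that $R$ is constant. We use
$\theta_1(v+\tau)=-q^{-1/2}e^{-2\pi iv}\theta_1(v)$. Under $z\mapsto z+\tau$, the
factor of \eqref{eq:oneloop} belonging to the $j$th line is multiplied by
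$-e^{-2\pi i(\beta_j(u)+a_j)}yq^{1/2}$. This includes the lines in $\fs_\bC$. The
divisors and charges do not change, and $\sum_j\beta_j=0$. So $Z(g,h)$ is multiplied
by $(yq^{1/2})^{\dim K}$ times a constant phase. The $i$th factor of
\eqref{eq:free} is multiplied by $-\varepsilon_i^{-1}(yq^{1/2})^{2d_i-1}$. Since
$\sum_i(2d_i-1)=\dim K$, we conclude that
\begin{equation}
R(z+n\tau)=\omega^nR(z)
\end{equation}
for a constant $\omega$ with $|\omega|=1$.

Let $n\to+\infty$ in \eqref{eq:R}. As $R_0(0)$ is finite and nonzero, comparing
absolute values gives $m=m'$. Then $\omega^nR(z)\to R_0(0)$, which forces
$\omega=1$ and $R(z)=R_0(0)$. This proves \eqref{eq:main}. Together with
lemma~\ref{lem:sectors}, it proves the theorem. \qed

\section{Pure $G/\Gamma$ gauge theories}
\label{sect:conn}

Let $G$ be semisimple and simply-connected, and let $\Gamma$ be any subgroup of its
center. Here $H=\Gamma$, and the theorem reads
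\begin{equation}\label{eq:conn}
Z(G/\Gamma,w)=\frac1{|\Gamma|}\prod_i\frac{\theta_1((1-d_i)z)}{\theta_1(-d_iz)}
\qquad\text{for every }w\in\Gamma .
\end{equation}
The case $\Gamma=1$ is the prediction of \cite{ARSW}. The proof also explains the
independence of $w$ observed in \cite{ES}. By \eqref{eq:factor} and
lemma~\ref{lem:ct}, the $q$-dependence sees the holonomies only through their action
on the Casimirs, and a connected group acts trivially on those.

The W bosons shift the discrete theta angle \cite{HR,GSZ}. A sector is weighted by
$e^{iw\cdot\theta}(-1)^{2\rho(w)}$, where $2\rho$ is the sum of the positive roots
and $w$ is represented by a coweight. Orthogonality of characters gives
\begin{equation}\label{eq:theta}
Z(G/\Gamma,\theta)=
\begin{cases}
Z(G)&\text{if } e^{iw\cdot\theta}=(-1)^{2\rho(w)}\text{ for all }w\in\Gamma,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
The signs are listed in table~\ref{table:signs}. With them, \eqref{eq:theta} gives
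all of the formulas predicted in \cite[section 10]{ES}. It also covers intermediate
quotients and non-simple groups.\footnote{For $SO(4)$ the sign is $+1$, in agreement
with the same bundles in \cite[section 7]{ES}. Section 6 of the September 2020
version of that paper uses $-1$, which exchanges the names of the two theta angles.}
Summing over $\theta$ returns $Z(G)$, as decomposition \cite{HHPSA} requires.

\begin{table}[ht]
\begin{center}
\begin{tabular}{cc}
$G$ & $(-1)^{2\rho(w)}$ on generators of the center\\ \hline
$SU(k)$ & $(-1)^{k-1}$\\
Spin$(2k+1)$ & $-1$\\
$Sp(2k)$ & $(-1)^{k(k+1)/2}$\\
Spin$(4k)$ & $(-1)^k$ on each half-spin coweight\\
Spin$(4k+2)$ & $(-1)^k$\\
$E_6$ & $+1$\\
$E_7$ & $-1$
\end{tabular}
\end{center}
\caption{The character of the center whose restriction to $\Gamma$ is the discrete
theta angle with nonzero elliptic genus.\label{table:signs}}
\end{table}

As a check, consider the two cases in which \cite{ES} fixed the normalization
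indirectly. For $SO(5)$ with $w\neq0$, we have $S=SO(2)$ and
$N=S(O(2)\times O(1)^3)$, so $|W|=8$. For $Sp(6)/\bZ_2$ with $w\ne0$, take the
holonomies to be the scalar quaternions ${\bf i}$ and ${\bf j}$. Their centralizer is
$SO(3)\times\bZ_2\times\bZ_2$, so the stabilizer of the origin in $W$ has order $8$.
The orbit of the origin consists of the four half-periods, so $|W|=32$.

The integrals in \cite[sections 8, 9]{ES} are $\frac12\JK[Z_{\text{1-loop}}]$, up to
the sign and branch conventions of section~\ref{sect:formula}. By \eqref{eq:conn}
they should equal $\frac14|W|\,Z(G)$, that is, $2Z(G)$ and $8Z(G)$. These are the
values found there numerically.

\section{Pure gauge theories with disconnected gauge groups}
\label{sect:disc}

Let $K$ be any compact Lie group. A class $\chi\in H^2(BK,U(1))$ restricts to an
$F$-invariant character $\chi_0$ of $\pi_1=\pi_2(BK)$. The classifying maps of two
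bundles over the same $(\bar g,\bar h)$ can be made to agree on the one-skeleton of
the torus. They then differ on the two-cell by the class \eqref{eq:w}, so their
phases differ by $\chi_0(w)$. By the theorem, the sum over $w$ in \eqref{eq:total}
vanishes unless $\chi_0=1$.

Since $H^1(BK_0,U(1))=0$, the Serre spectral sequence of $BK\to BF$ shows that a
class with $\chi_0=1$ is pulled back from a unique $\epsilon\in H^2(F,U(1))$. In that
case the $|H(\bar g,\bar h)|$ sectors over $(\bar g,\bar h)$ contribute equally. We
obtain
\begin{equation}\label{eq:orb}
Z(K,\chi)=
\begin{cases}
\displaystyle\frac1{|F|}\sum_{\bar g\bar h=\bar h\bar g}
\frac{\epsilon(\bar g,\bar h)}{\epsilon(\bar h,\bar g)}\,\Zf(\bar g,\bar h)
&\text{if }\chi_0=1,\\[3ex]
0&\text{if }\chi_0\ne1.
\end{cases}
\end{equation}
The first line is the genus of the orbifold of the free Casimir fields by $F$, with
discrete torsion $\epsilon$. It depends on $K$ only through $F$ and its action on the
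Casimirs. In particular it does not depend on whether $K\to F$ splits. Further signs
that depend only on $(\bar g,\bar h)$, such as those that distinguish the versions of
$O(n)$ gauge theory in \cite{KKP}, can be inserted term by term.

For example, in $O(2k)$ the Pfaffian is the only Casimir that changes sign, and
\begin{equation}
Z(O(2k),\chi=1)=\frac12\prod_{j=1}^{k-1}\frac{\theta_1((2j-1)z)}{\theta_1(2jz)}
\ \sum_{a=1}^4\frac{\theta_a((k-1)z)}{\theta_a(kz)} .
\end{equation}

As an independent check of the theorem, we sum the residues directly for
$K=SU(3)\rtimes\bZ_2$, with $g=1$ and $h$ acting by complex conjugation. The cubic
Casimir is odd and $H$ is trivial, so the theorem predicts
\begin{equation}
Z(g,h)=\Zf=\frac{\theta_1(z)}{\theta_1(2z)}\,\frac{\theta_2(2z)}{\theta_2(3z)} .
\end{equation}
Here $S=SO(2)\subset SO(3)$. The group $W$ has order $4$, and is generated by
$u\mapsto-u$ and $u\mapsto u+\frac12$. Under $SO(3)$ the adjoint representation is
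${\bf 3}\oplus{\bf 5}$, with $h=-1$ on the ${\bf 5}$. Thus
\begin{equation}
Z_{\text{1-loop}}=\frac{\theta_1'(0)}{\theta_1(z)}
\prod_{k=\pm1}\frac{\theta_1(ku)}{\theta_1(ku-z)}
\prod_{k=-2}^{2}\frac{\theta_2(ku)}{\theta_2(ku-z)}\;\dd u .
\end{equation}
For $\eta>0$, the poles $u=z$ and $u=z+\frac12$ each have residue $\Zf$, because the
products telescope. Write $\Theta_a(v)=\theta_a(2\tau|v)$, and recall that
$\theta_1(v)\theta_2(v)$ is proportional to $\Theta_1(2v)$. The four poles
$2u\equiv z+\frac12$ together give
\begin{equation}\label{eq:four}
\frac{\theta_1(z)}{\theta_1(2z)}\,\frac{\theta_2(0)}{\theta_2(z)}
\left[\frac{\Theta_2(z)}{\Theta_2(3z)}+\frac{\Theta_3(z)}{\Theta_3(3z)}\right].
\end{equation}
Now apply the classical identity
\begin{equation}
\theta_2(a)\theta_2(b)=\Theta_2(a+b)\Theta_3(a-b)+\Theta_3(a+b)\Theta_2(a-b)
\end{equation}
at $(a,b)=(2z,z)$ and at $(a,b)=(3z,0)$. The bracket in \eqref{eq:four} becomes
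$2\theta_2(2z)\theta_2(z)/(\theta_2(3z)\theta_2(0))$, so \eqref{eq:four} equals
$2\Zf$. The six residues sum to $4\Zf$, and dividing by $|W|=4$ gives the predicted
value.

\section{Conclusions}

We have evaluated the residue formula for the elliptic genus of every pure
two-dimensional (2,2) gauge theory with compact gauge group. For connected semisimple
groups the answer is the one predicted in \cite{ARSW,ES}. The normalization of each
sector, and the vanishing at all but one discrete theta angle, now follow from the
residue formula alone. For disconnected groups the answer is the orbifold genus
\eqref{eq:orb}.

Equality of elliptic genera does not establish an equivalence of infrared theories,
and a vanishing genus does not by itself prove that supersymmetry is broken. Our
results are exact tests of those statements. They suggest that a pure $K$ gauge theory
with $\chi_0=1$ flows to the $\pi_0(K)$ orbifold of its free Casimir fields.

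Lemma~\ref{lem:unfold} makes no use of root systems. It may therefore also be useful
for theories with matter, whenever the one-loop determinant can be written as a
lattice sum like \eqref{eq:poincare}.

\end{document}
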